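\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\KO}{KO}

\begin{document}

\title{Stolz' theorem for circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
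Let $M$ be a closed spin manifold of dimension $n+1\ge 6$ with an effective
circle action which lifts to the spin structure and whose union of free orbits
is simply connected. We assume a weak form of Ossa's condition $\C$, which holds
for example if all finite isotropy groups have odd order. Fixed points are
allowed. We prove that $M$ has an invariant metric of positive scalar curvature
if and only if an index $\alpha(M/S^1)\in\KO_n$ vanishes. Previously such metrics
were known to exist only on a connected sum of $2^k$ copies of $M$, for some $k$.
The main new ingredient realizes the relations between Stolz' $\HP^2$-bundles by
bordisms of positive scalar curvature.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

The closed simply connected manifolds of dimension $n\ge5$ with a metric of
positive scalar curvature (a \emph{psc metric}) are known. Every non-spin manifold
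has one, by Gromov--Lawson \cite{GL}. A spin manifold $\Sigma$ has one if and only
if its index $\alpha(\Sigma)\in\KO_n$ vanishes, by Hitchin \cite{Hi} and Stolz
\cite{St}. The spin case lies much deeper, and its difficulty is concentrated at
the prime $2$.

We are interested in metrics that are invariant under an effective action of a
compact connected Lie group. For non-abelian groups they always exist, by
Lawson--Yau \cite{LY}, so the basic case is that of the circle. B\'erard Bergery
\cite{BB} reduced the problem for free actions to the orbit space, and Lott
\cite{Lo} found an index obstruction for semifree ones. Hanke \cite{Ha} proved an
equivariant bordism theorem. He deduced an analogue of the Gromov--Lawson theorem
for fixed point free actions satisfying condition $\C$ of Ossa \cite{Os}. His paper
leaves two problems open: the analogue of Stolz' theorem, and actions with fixed
points. The strongest results on both are due to Wiemeler \cite{W1,W2}.

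By a \emph{spin $S^1$-manifold} we mean a spin manifold with a circle action which
is effective on each component and lifts to the spin structure. We write $M_{max}$
for the union of the free orbits.

\medskip
\noindent{\bf Theorem.} (Wiemeler \cite[Theorem 1.6]{W2}) \begin{it}
There is an additive bordism invariant $\hat A_{S^1}$ of closed spin
$S^1$-manifolds, with values in $\Z[\frac12]$, which vanishes outside the
dimensions $4j+1$ and equals $\hat A(M/S^1)$ for free actions. If $\dim M\ge6$ and
$M_{max}$ is simply connected, then $\hat A_{S^1}(M)=0$ if and only if, for some
$k$, the equivariant connected sum of $2^k$ copies of $M$ has an invariant psc
metric.
\end{it}
\medskip

This settles the question away from the prime $2$, but does not decide it for $M$
itself. We shall decide it under the following hypothesis. An $S^1$-manifold $M$
satisfies \emph{condition $\C_2$} if for $q=1,2,4,8,\ldots$ the normal bundle of
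$M^{\Z/2q}$ in $M^{\Z/q}$ admits an invariant complex structure. No compatibility
between these structures is required. The condition follows from condition $\C$ of
\cite{Ha}. It holds if all finite isotropy groups have odd order, and also if the
action preserves a stable complex structure.

In Section \ref{s:index} we attach to each closed spin $S^1$-manifold of dimension
$n+1$ an index $\alpha(M/S^1)\in\KO_n$.

\medskip
\noindent{\bf Theorem A.} \begin{it}
Let $M$ be a closed connected spin $S^1$-manifold of dimension at least $6$ which
satisfies condition $\C_2$, and let $M_{max}$ be simply connected. Then $M$ has an
invariant psc metric if and only if $\alpha(M/S^1)=0$.
\end{it}
\medskip

\noindent{\bf Corollary B.} \begin{it}
Let $M$ be as in Theorem A. If $\dim M\equiv0,4,6,7\bmod 8$, then $M$ has an
invariant psc metric. If $\dim M\equiv2\bmod8$, then $M$ has an invariant psc metric
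as soon as it has any psc metric.
\end{it}
\medskip

The proof has two main steps. Section \ref{s:semifree} reduces the problem, at the
prime $2$, to semifree actions with fixed components of codimension $4$ and $8$.
The induction over isotropy types by means of projective bundles goes back to
Kosniowski--Yahia \cite{KY} and was used in \cite{W2}. At the prime $2$, complex
projective bundles do not account for the classes which survive multiplication by
the generator $\eta$ of the first spin bordism group. For these we use
$\HP^2$-bundles.

After this reduction, the orbit space of the complement of the fixed set is a spin
manifold bounded by $\CP^1$- and $\CP^3$-bundles. Their standard metrics have to be
extended to the interior. In general the obstruction to such an extension lies in
Stolz' group $R_n$ \cite{St3}, which has not been computed for any $n\ge5$.
Section \ref{s:relations} shows that for the metrics at hand it reduces to the index.

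\medskip
\noindent{\bf Theorem C.} \begin{it}
Let the closed spin manifold $X$ be the disjoint union of an $\HP^2$-bundle with
structure group $PSp(3)$ and a $\CP^3$-bundle with structure group $U(4)$. Assume that
the bordism classes of these two bundles are annihilated by $\eta$. If $X$ is a spin
boundary, then an odd multiple of $X$, with its standard metric, bounds a spin
manifold of positive scalar curvature.
\end{it}
\medskip

Stolz showed that $\HP^2$-bundles generate the kernel of $\alpha$ at the prime $2$;
see also Kreck--Stolz \cite{KS}. Theorem C concerns the relations between these
generators. We obtain the necessary ones from fibre products and from two quotients
of round spheres, $S^{31}/Sp(2)$ and $S^{23}/SU(3)$. Theorem A and Corollary B are
proved in Section \ref{s:main}.

\section{Index and bordism theorem}\label{s:index}

We write $\Omega_*$ for spin bordism and $\Omega^{S^1}_*$ for the bordism groups of
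spin $S^1$-manifolds. The subgroup $\Omega^+_*\subset\Omega_*^{S^1}$ consists of the
classes that have a representative with an invariant psc metric. Metrics are
products near the boundary. For a bundle whose structure group acts isometrically on
a psc fibre, a \emph{standard metric} is a connection metric with sufficiently small
fibres. It has positive scalar curvature, and any two are isotopic.

At a fixed point of a spin $S^1$-manifold the weights are coprime and have even sum.
Hence fixed components have codimension at least $4$. Similarly, a stratum of
codimension $2$ has isotropy of odd order.

Let $M^{n+1}$ be a closed spin $S^1$-manifold and let $M_0$ be the complement of an
open tubular neighbourhood of the fixed set. Then $M_0/S^1$ is a compact spin
orbifold. Its boundary is a bundle of weighted projective spaces of dimension at
least $2$, so a standard metric on the sphere bundle $\partial M_0$ induces a psc
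metric on it. Attach a cylindrical end and let
\[
  \alpha(M/S^1)\in\KO_n
\]
be the index of the $C\ell_n$-linear Dirac operator. This is a $\KO$-valued version
of the invariants in \cite{Lo,W2}. For $M=S^1\times\Sigma$ it equals $\alpha(\Sigma)$.

\begin{prop}\label{index}
The index defines a homomorphism $\Omega^{S^1}_{n+1}\to\KO_n$ which vanishes on
$\Omega^+_{n+1}$.
\end{prop}

\begin{proof}
If $M=\partial Z$, then the boundary of $Z_0/S^1$ is the union of $M_0/S^1$ and a
bundle of weighted projective spaces. The latter has a psc metric extending the given
one on its boundary. Additivity and bordism invariance of the index give
$\alpha(M/S^1)=0$.

Let $M$ have an invariant psc metric. The Gromov--Lawson construction along the fixed
set (see \cite[Section 2]{Ha}) yields an invariant psc metric $g$ on $M_0$ with
standard boundary metric. Let $h$ be the quotient metric and $\ell$ the length of the
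action field. O'Neill's formula gives $\scal_h-2\Delta\ell/\ell\ge\scal_g$, where
$\Delta=\operatorname{div}\operatorname{grad}$. For a compactly supported spinor
$\psi$ and $u=|\psi|$, the Lichnerowicz formula and Kato's inequality give
\[
 4\|D\psi\|^2\ge\int 2|\nabla u|^2+\scal_hu^2\ge\int(\scal_h-2\Delta\ell/\ell)u^2
 \ge(\min\scal_g)\|\psi\|^2 .
\]
So $D$ is invertible.
\end{proof}

The next two results are due to Hanke \cite{Ha} in the fixed point free non-spin case.
Wiemeler \cite{W2} extended the method to actions with fixed points. We include proofs
of the versions we need.

\begin{lem}\label{smooth}
Let $M^{n+1}$ be a closed $S^1$-manifold with an invariant psc metric. Suppose that it
contains a tube $U=S^1\times_{\Z/m}(S^{n-2}\times D^2)$, where $\Z/m$, $m\ge2$, rotates
$D^2$ effectively. Replace $U$ by $S^1\times S^{n-2}\times D^2$, using any trivialization
of the circle bundle $\partial U$. Then the result has an invariant psc metric.
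\end{lem}

\begin{proof}
Off the fixed set write $g=h+\ell^2\theta^2$, with a connection form $\theta$. Apply
the construction of \cite{BB} to the free diagonal action on the product of $M$ and a
circle of radius $t$. It gives smooth invariant metrics
\[
 g_t=(t^2+\ell^2)^{1/n}\Big(h+\frac{t^2\ell^2}{t^2+\ell^2}\,\theta^2\Big)
 \quad\text{with}\quad \scal_{g_t}\ge(t^2+\ell^2)^{-1/n}\scal_g .
\]
On $U$ we have $g_t=h_t+t^2\phi_t^2\theta^2$, and $(h_t,\phi_t)$ converges smoothly to
$(h_0,\phi_0)$ with $\phi_0>0$ as $t\to0$. For any connection form, the scalar
curvature of $h+t^2\phi^2\theta^2$ differs by $O(t^2)$ from that of the warped product
$h+\phi^2d\tau^2$. Therefore $k=h_0+\phi_0^2d\tau^2$ is an orbifold psc metric on
$P\times D^2/(\Z/m)$, where $P=S^{n-2}\times S^1$. It suffices to smooth $k$ near $P$,
invariantly under the group $O(2)$ acting on $\tau$. The result is again a warped
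product, and we then extend $\theta$ arbitrarily, cut off $(h_t-h_0,\phi_t-\phi_0)$ and
take $t$ small.

As $P$ is totally geodesic, in Fermi coordinates $k=k_P+dr^2+(r/m)^2\vartheta^2+e$.
Here $\vartheta$ is the normal connection form, of period $2\pi$, and
$|\nabla^je|=O(r^{2-j})$. Choose $0<x_0<1$ and a function $F$ on $[x_0,\infty)$ such that
$F(x)=x/m$ for $x\ge1$, $F''<0$ on $(x_0,1)$, and $F(x)=b\sin((x-x_0)/b)$ near $x_0$ for some
$b>0$. Let $\chi$ increase from $0$ to $1$ on $[1-2\delta,1-\delta]$. Put
$f(r)=\epsilon F(r/\epsilon)$ and consider the smooth metric
\[
  k'=k_P+dr^2+f(r)^2\vartheta^2+\chi(r/\epsilon)\,e,\qquad r\ge\epsilon x_0 .
\]
For $1-\delta\le r/\epsilon\le1$ its scalar curvature is
$\scal_k-2(1+O(\epsilon^2))f''/f$, up to an error bounded by a constant times
$|F-x/m|+|F'-1/m|$, uniformly in $\epsilon$. This is positive if $\delta$ and $\epsilon$
are small. Fix $\delta$. For $r/\epsilon\le1-\delta$ the scalar curvature is
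$-2f''/f+O(1)$, and $-f''/f$ is at least a positive constant times $\epsilon^{-2}$. So
$k'$ is a psc metric for small $\epsilon$.
\end{proof}

\begin{thm}\label{bordism}
Let $M^{n+1}$, $n\ge5$, be a closed connected spin $S^1$-manifold with $M_{max}$ simply
connected. If $[M]\in\Omega^+_{n+1}$, then $M$ has an invariant psc metric.
\end{thm}

\begin{proof}
Let $Z$ be a connected spin $S^1$-bordism from a manifold with an invariant psc metric
to $M$. Its cohomogeneity is at least $6$. By \cite[Theorem A]{Ha}, the conclusion holds
provided that $M_{max}\to Z_{max}$ is $2$-connected and every stratum of codimension $2$
in $Z$ meets $M$.

The first condition can always be arranged by spin surgeries on $Z_{max}/S^1$ over
$\CP^\infty$. We first kill the fundamental group. Since $\pi_2(M_{max}/S^1)$ maps onto
$\pi_2(\CP^\infty)$, the cokernel on $\pi_2$ is then generated by finitely many spheres
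over which the circle bundle is trivial. They have trivial normal bundles, and we kill
them too.

Suppose that a stratum of codimension $2$, with isotropy $\Z/m$, misses $M$. Remove a
tube around one of its orbits, together with a tunnel of free orbits leading to $M$. This
replaces $M$ by its fibre connected sum with $S^1\times_{\Z/m}S^n$, so that the orbit space
acquires an unknotted singular sphere $S^{n-2}$. Attach a free $2$-handle along its
meridian, compatibly with the spin structure. Do this for all such strata. The new end
$M'$ has $M'_{max}$ simply connected and meets all strata of codimension $2$. Hence it
has an invariant psc metric.

Now remove the new singular spheres by Lemma \ref{smooth}, using the trivializations
given by the $2$-handles. The result arises from $M$ by free surgeries on unknotted
circles in the orbit space. Since $m$ is odd, the meridians carry the bounding spin
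structure, so the framings are the trivial ones. These surgeries are undone by free
surgeries of codimension $n-2\ge3$.
\end{proof}

\section{Reduction to semifree actions}\label{s:semifree}

In this section and the next, groups and spectra are localized at $2$, and homology has
coefficients in $\F$.

For a homology theory $h$ put $h^w_k=\tilde h_{k+2}(\CP^2)$. There is an exact sequence
\begin{equation}\label{wood}
 h_{k-1}\xrightarrow{\ \eta\ }h_k\xrightarrow{\ c\ }h^w_k\xrightarrow{\ r\ }h_{k-2}
 \xrightarrow{\ \eta\ }h_{k-1}.
\end{equation}
In a bordism theory, $r$ takes the preimage of a point of $\CP^2$. Let
\[
 W=\MSpin\wedge\Sigma^{-2}\CP^2,\qquad
 \Lambda=\MSpin\wedge\Sigma^{-2}\CP^\infty=\MSpin^c .
\]
The map $r$ extends to $\Lambda$, by passing to a submanifold dual to the determinant
line bundle. As $\eta$ is zero in $\Lambda_*$, this extension lifts to a map of
$\MSpin$-modules $\Lambda\to W$, which restricts to an equivalence on $W$. So $W$ is a
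retract of $\Lambda$, and $\eta W_*=0$.

Call $Y$ a \emph{complex Thom spectrum} if it is a shift of the Thom spectrum of a
virtual complex bundle over a product of spaces $BU(k)$. Then $\Lambda_*(Y)$ is free over
$\Lambda_*$ on the cells of $Y$. The following standard properties of $\Lambda$ pass to
its retract $W$: the fundamental class map $W_*(Y)\to H_*(Y)$, $a\mapsto[a]$, is onto, and
\begin{equation}\label{split}
  W_*(MU(k)\wedge Y)=W_*(MU(1)^{\wedge k}\wedge Y)/\text{permutations}.
\end{equation}
The dual of $Sq^2$, also written $Sq^2$, is a differential on $H_*(Y)$. We have
$[cx]=[x]$ and $[ra]=Sq^2[a]$.

\begin{lem}\label{witt}
Let $Y$ be a complex Thom spectrum, and let the fundamental classes of
$x_i\in\Omega_*(Y)$ span the $Sq^2$-homology of $Y$. Then
$\Omega_*(Y)=\ker\eta+\sum\Omega_*x_i$.
\end{lem}

\begin{proof}
After omitting some $x_i$, we find $a_j\in W_*(Y)$ such that the classes $[x_i]$, $[a_j]$
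and $Sq^2[a_j]$ form a basis of $H_*(Y)$. As $\CP^2$ is self-dual up to a shift, $a_j$ is a
map from a shift of $\CP^2$ to $\MSpin\wedge Y$. Thus the $x_i$ and $a_j$ define a module map
from a wedge of shifts of $\MSpin$ and $W$ to $\MSpin\wedge Y$. It is an isomorphism in
homology, hence an equivalence. Finally $\eta W_*=0$.
\end{proof}

By the Wu formula, the $Sq^2$-cohomology of $MU(k)$ is zero for odd $k$, and is
$c_k^2\,\F[c_2^2,c_4^2,\ldots,c_k^2]$ for even $k$. Restriction to $Sp(1)^l$ shows that
$MU(2)^{\wedge l}\to MU(2l)$ is onto in $Sq^2$-homology.

\subsection*{Levels}
A \emph{structure} on an $S^1$-manifold is a choice of the complex structures in
condition $\C_2$. The manifold has \emph{level} $\le m$ if the absolute values of all weights
at fixed points, and the orders of all finite isotropy groups, are at most $m$. Level
$\le1$ means semifree.

Fix $m\ge2$. Let $\cG_*$ be the bordism theory of structured spin $S^1$-manifolds of level
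$\le m$ with boundary of level $\le m-1$. Reference maps to spaces are always invariant. The
usual sequence of Conner--Floyd \cite{CF} for families of slice types reads
\begin{equation}\label{cf}
  \cS_k\longrightarrow\cG_k\longrightarrow\cF_k\xrightarrow{\ \partial\ }\cS_{k-1}.
\end{equation}

Here $\cF$ classifies the \emph{fixed data} $(B,N)$ of level exactly $m$. The bundle
$N=\bigoplus N_a$ is a sum of complex bundles with weights $a\ne0$, and $TB\oplus N$ is spin.
The weights are coprime, have even sum, and satisfy $\max|a|=m$. Thus $\cF_*$ is a sum of
groups $\Omega_*(\bigwedge MU(k_a))$.

The theory $\cS$ classifies closed strata $F$ of isotropy $\Z/m$ with their normal bundles
$\nu$. Let $q$ be the largest power of $2$ dividing $m$ and put
\[
 \cW=\{0<w<m \mid q\nmid w\ \text{ or }\ w<m/2\}.
\]
The part of $\nu$ with weights $\pm w$ gets a complex structure from the given structure if
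$q\nmid w$. If $q\mid w$, we give it the complex structure whose weight lies in $\cW$. Let $L$
be the line bundle over $B=F/S^1$ with circle bundle $F$. Then $\nu$ is the pullback of
$\bigoplus_{w\in\cW}\nu_w\otimes\C_w$, for complex bundles $\nu_w\to B$ of ranks $k_w$. The
equivariant spin structure determines a square root of the character $\sum wk_w$ of $\Z/m$.
This has the form $(\sum wk_w+\varepsilon m)/2$ with $\varepsilon\in\{0,1\}$, and the
equivariant spin structure amounts to a spin structure on
$TB\oplus\bigoplus\nu_w\oplus\varepsilon L$. So $\cS_*$ is a sum of shifts of the groups
\[
 \Omega_*\big(\textstyle\bigwedge_wMU(k_w)\wedge(\CP^\infty)^{\varepsilon L}\big).
\]
The $Sq^2$-homology of such a spectrum vanishes unless $\varepsilon=0$ and all $k_w$ are even.
In that case it comes from $\bigwedge MU(k_w)$. The same descriptions apply to ineffective
actions, which will occur as factors of products.

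\subsection*{Complex projective bundles}
We need Ossa's construction \cite{Os} with an auxiliary bundle.

\begin{lem}\label{ossa}
Let $X$ be a closed structured $S^1$-manifold without fixed points, possibly ineffective,
with isotropy groups of order at most $d$. Let $E\neq0$ be a sum of equivariant line bundles,
and let $TX\oplus E$ have a (non-equivariant) spin structure. Then $X$ bounds a structured
$S^1$-manifold $V$ of level $\le d$ without closed components, over which $E$, the spin
structure and any invariant map extend. At each fixed point of $V$ the weights of $E$ differ by
at most $d$.
\end{lem}

\begin{proof}
Let $F$ be a component of $X^{\Z/d}$, with normal bundle $\nu$, and let $D\to F/S^1$ be the disc
bundle bounded by $F$. An equivariant complex bundle over $F$ extends over $D$, and we may
prescribe any integer lifts of its weights modulo $d$. Extend $\nu$ with weights in $(0,d)$, and
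attach its disc bundle to $X\times[0,1]$. The structure and invariant maps extend, and the new part
of the boundary has isotropy groups of order less than $d$.

Extend the summands of $E$ with weights in $[0,d)$. The obstruction to extending the spin
structure lies in $H^2(D,F;\F)=\F$. If it is non-zero, we remove it by adding $d$ to the weight of
one summand of smallest weight. Now continue by induction.
\end{proof}

A fixed datum is \emph{split} if $N$ is given as a sum of equivariant line bundles $L_i$. Let
$L_i^+$ be $L_i$ or its conjugate, whichever has positive weight. Choose a set $I$ of indices of
odd cardinality and put
\[
  E=\C\oplus\bigoplus_{i\in I}L_i^+,\qquad N'=\bigoplus_{i\notin I}L_i .
\]
Apply Lemma \ref{ossa} to $S(N')$ and $E$, and let $P_I$ be the projective bundle of $E$ over the
closed manifold $D(N')\cup V$. It has an invariant psc metric. It is spin, because $E$ has even
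rank. The section $P(\C)$ over $B$ is a fixed component with the given datum. It meets every
component of $P_I$, so the action is effective and lifts to the spin structure.

The vertical tangent bundle of $P_I$ is stably the sum of the lines in $E\otimes\mathcal O(1)$.
We obtain a structure on $P_I$ from that on the base and the complex structures of these lines. On
each component of each $P_I^{\Z/2^s}$ we are free to conjugate any of the lines, and we do this so
as to recover the given structure along $B$.

If $I$ contains all lines of weight $\pm m$, then $P_I$ has level $\le m$. Its only fixed components
of level $m$ are then $P(\C)$ and $P(E_m)$ over $B$, where $E_m\subset E$ has weight $m$.

Let $\cP\subset\cF^w_*$ be generated by the fixed data of closed structured spin $S^1$-manifolds of
level $\le m$ which are complex projective bundles or fibre products of such, with reference maps to
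$\CP^2$ factoring through the base. Then $r(\cP)$ consists of fixed data of closed manifolds with
invariant psc metrics.

\begin{prop}\label{complex}
The map $\partial$ induces an isomorphism $\cF^w_*/\cP\to\cS^w_{*-1}$.
\end{prop}

\begin{proof}
Clearly $\partial\cP=0$. By \eqref{split}, split data generate $\cF^w_*$. Let $I$ consist of the lines
of weight $\pm m$, together with one further line if their number is even. Such a line exists since the
weights are coprime. The datum at $P(E_m)$ is split and has just one line of weight $\pm m$. So
modulo $\cP$ we need only consider data $(B;L_0,L_1,\ldots,L_l)$, $l\ge1$, in which $L_0$ alone has
weight $\pm m$.

The boundary of such a datum is a split $\Z/m$-datum with $L=L_0^+$ and with certain weights
$w_i\in\cW$. For the complex structure used in $\cS$, the line $L_i$ has weight $w_i-e_im$ with
$e_i\in\{0,1\}$. We get
\begin{equation}\label{boundary}
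  \nu_i=L_i\otimes L^{e_i},\qquad \varepsilon\equiv1+\textstyle\sum e_i \mod 2 .
\end{equation}
Conversely, fix $(w_i)$ and $\varepsilon$. The type of a fixed datum with this boundary type is determined by
two choices:
\begin{itemize}
\item[i.)] the numbers $e_i$, subject to the parity condition in \eqref{boundary};
\item[ii.)] the signs of the complex structures on those $L_i$, $i\ge0$, whose weights are divisible by $q$.
\end{itemize}
Such choices exist, since $l\ge1$. For each of them, $\partial$ is an isomorphism onto the group of split
$\Z/m$-data of the given type. We claim that its inverse does not depend on the choices modulo $\cP$. It is
then invariant under permutations of the lines, and \eqref{split} proves the proposition.

For i.) take $I=\{0,i,j\}$. The $2$-sphere bundle $P(\C\oplus L_0^+)$ is fixed by $\Z/m$ and has split normal
bundle. So the two fixed data of level $m$ in $P_I$ have opposite split boundaries. They differ by changing
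both $e_i$ and $e_j$.

For ii.) let $2^s\ge q$ be the largest power of $2$ dividing the weight of $L_i$. Take $I=\{0\}$ if $i=0$, and
$I=\{0,i,j\}$ if $i\neq0$ and $l\ge2$. If $i=l=1$, use $P(\C\oplus L_0^+)\times_BP(\C\oplus L_1^+)$ instead of
$P_I$. Since $2^{s+1}\nmid m$, the part of the $\Z/2^{s+1}$-fixed set which meets $B$ contains no other fixed
component of level $m$. Conjugate the $i$-th line over this part. The difference of the two structured
manifolds gives the required element of $\cP$.
\end{proof}

\subsection*{Quaternionic projective bundles}
Let $k\ge0$ be even and let $\gamma\to\HP^k$ be the tautological complex $2$-plane bundle. For
$a\equiv b\bmod2$, let $H_k(a,b)$ be the $\HP^2$-bundle of $(\gamma\oplus\C)\otimes_\C\HH$, with $z\in S^1$
acting by $\operatorname{diag}(z^{a/2},z^{a/2},z^{b/2})\in PSp(3)$. It is spin, the action lifts, and it has an
invariant psc metric. We use two cases, and write $\lambda$ for tautological line bundles.

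The fixed set of $H_k(w,w)$ is $P(\gamma\oplus\C)$. Its normal bundle is
$\lambda\otimes\lambda^\perp\cong(\lambda^\perp)^*$, of weight $w$. The class $c_2(\lambda^\perp)$ is dual to the
section $P(\C)$, where $\lambda^\perp=\gamma$. So $c_2^{k+1}$ evaluates to $\pm1$ on the fixed set. Hence
\begin{equation}\label{span}
\text{the fixed data of the $H_k(w,w)$ span the $Sq^2$-homology of $MU(2)$.}
\end{equation}

For $w\in\cW$, the manifold $H_k(m,2w-m)$ has level $\le m$. Its only fixed datum of level $m$ is
\[
  z=(P(\gamma);\C,\lambda,\lambda^{-1})\quad\text{with weights}\quad m,\ w,\ w-m .
\]
It admits a structure. Indeed, let $2^s$ be the largest power of $2$ dividing all three weights. Exactly one
of them is divisible by $2^{s+1}$. The only component of the $\Z/2^{s+1}$-fixed set on which $S^1$ acts
non-trivially is an $\HP^1$-bundle (if $q\nmid w$) or a $\CP^2$-bundle. In the first case its normal bundle is
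complex by left multiplication on the last coordinate, and in the second case as above. All other bundles in
condition $\C_2$ lie over the fixed set. In the second case some lines of $z$ may get conjugated, which does
not affect what follows.

\begin{lem}\label{bracket}
There are $a$ and $x$ with $r(a)=z$ and $\partial a=c(x)$. The class $x$ has $\varepsilon=0$, and $[x]$
generates the $Sq^2$-homology of $MU(2)\wedge\CP^\infty_+$ in its degree.
\end{lem}

\begin{proof}
By Lemma \ref{witt}, $\eta$ annihilates $\Omega_*(MU(1)^{\wedge3})$. So $z=r(a)$ with $a$ split. As $z$ comes
from a closed manifold, $r\partial a=\partial z=0$ and hence $\partial a=c(x)$. By \eqref{boundary} we have
$\varepsilon=0$. Let $U$ be the Thom class and $t_i=c_1(\nu_i)$. Then $Sq^2U=(t_1+t_2)U$, so that
$Sq^2(Ut_1^kt_2^{k+1})=U(t_1t_2)^{k+1}$. Therefore
\[
 \langle Uc_2^{k+1},[x]\rangle=\langle U(t_1t_2)^{k+1},[a]\rangle=\langle Ut_1^kt_2^{k+1},[z]\rangle
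 =\int_{P(\gamma)}c_1(\lambda)^{2k+1}=1 .\qedhere
\]
\end{proof}

\begin{prop}\label{level}
For $m\ge2$, the group $\cG_*$ is generated by closed manifolds with invariant psc metrics.
\end{prop}

\begin{proof}
Let $\cG^+_*$ be the $\Omega_*$-submodule that they generate. By Proposition \ref{complex} and \eqref{wood}, the
kernel of $\eta$ on $\cS_*$ lies in $\partial\cF_*$. By \eqref{span} and Lemma \ref{witt}, the
$\Z/m$-strata of the manifolds
\[
  S^1\times_{\Z/m}\textstyle\prod_iH_{k_i}(w_i,w_i),\qquad w_i\in\cW,
\]
generate $\cS_*$ modulo $\partial\cF_*$. So the image of $\cS_*$ in $\cG_*$ lies in $\cG_*^+$. By \eqref{cf}, it
remains to show that every $f\in\cF_*$ with $\partial f=0$ comes from $\cG^+_*$.

After subtracting multiples of products of manifolds $H_k(w,w)$ with $0<|w|\le m$, we may assume that
$\eta f=0$, again by \eqref{span} and Lemma \ref{witt}. So $f=r(a)$ and $\partial a=c(x)$ for some $a$ and $x$.
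Now consider all effective products
\[
 H_{k_1}(m,2w_1-m)\times\textstyle\prod_{i\ge2}H_{k_i}(w_i,w_i),\qquad w_i\in\cW .
\]
By Lemma \ref{bracket} and \eqref{span}, their fixed data have the form $r(a_j)$, where $\partial a_j=c(x_j)$ and
the $[x_j]$ span the $Sq^2$-homology of all summands of $\cS$. Hence $x=\sum\omega_jx_j+\partial y$ with
$\omega_j\in\Omega_*$ and $y\in\cF_*$. The element $a'=a-\sum\omega_ja_j-c(y)$ satisfies $\partial a'=0$, so it
lies in $\cP$. Thus $f=r(a')+\sum\omega_jr(a_j)$ comes from $\cG^+_*$.
\end{proof}

\begin{thm}\label{reduction}
Let $M$ be a closed spin $S^1$-manifold satisfying condition $\C_2$. Modulo $\Omega_*^+$, an odd multiple of
$[M]$ is represented by a semifree manifold whose fixed data are annihilated by $\eta$ and are null-bordant in
codimensions greater than $8$.
\end{thm}

\begin{proof}
By Proposition \ref{level} and descending induction on the level, we may assume that $M$ is semifree. Give the
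normal bundles of the fixed components the complex structures of weight $1$. The fixed data lie in
$\bigoplus_l\Omega_*(MU(2l))$. After subtracting multiples of products of the $H_k(1,1)$, they have the form
$r(a)$ with $a$ split.

For a split datum of rank $2l\ge6$, form $P_I$ with $|I|=3$, using Lemma \ref{ossa} with $d=1$. It is semifree.
Apart from the given datum, its fixed data consist of a split datum of rank $2l-2$ over $B$ and data of rank at
most $4$ over $V$. Subtracting the classes $r(P_I)$ and iterating proves the theorem.
\end{proof}

\section{Relations between projective bundles}\label{s:relations}

Let $G=PSp(3)$, $Y_H=\Sigma^8BG_+$ and $Y_C=\Sigma^{-2}MU(4)$. Then $\Omega_n(Y_H)$ and $\Omega_n(Y_C)$ are the
bordism groups of $\HP^2$-bundles and of $\CP^3$-bundles $P(N)$ with $n$-dimensional spin total space. Let
$\Pos_n$ be the bordism group of closed spin manifolds with psc metrics. The standard metrics define a
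homomorphism
\[
  \pos:\Omega_n(Y_H\vee Y_C)\to\Pos_n .
\]
Passing to the total space defines a module map $\Psi:\MSpin\wedge Y_H\to\MSpin$.

The \emph{linear part} of a module map $\MSpin\wedge Y\to\MSpin\wedge Y'$ is the map $H_*(Y)\to H_*(Y')$ obtained by
composing with the unit and the Thom class of $\MSpin$.

\subsection*{Quotients of spheres}
Let a compact connected group $\Gamma$ act linearly on a sphere $S(V)$. Suppose that the non-free points form
disjoint closed submanifolds. Suppose also that along each of them the isotropy group and its normal
representation are $(Sp(1),\HH^3)$ or $(S^1,\C^4)$, with the standard action. Remove tubes around these
submanifolds and let $Q$ be the quotient of the remainder. It is simply connected, and $\partial Q$ consists of
$\HP^2$- and $\CP^3$-bundles over the singular strata $F_i$ of $S(V)/\Gamma$. Let a compact group $K$ act on $Q$
through linear isometries which normalize $\Gamma$.

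\begin{lem}\label{sphere}
The manifold $Q$ has a $K$-invariant psc metric which is standard on the boundary.
\end{lem}

\begin{proof}
The quotient metric $g$ has sectional curvature at least $1$. Write $g=dt^2+g_t$, where $t$ is the distance to
$F_i$. After rescaling by $1/t$, it converges smoothly to the product of a Euclidean space with $\HH^3/Sp(1)$ or
$\C^4/S^1$. These cones and their links have positive scalar curvature. So for small $t$, both $\scal_g$ and
$\scal_{g_t}$ are at least $\kappa/t^2$ with $\kappa>0$, and the mean curvature $H$ of the level sets lies in
$(0,C/t]$. For a function $t(s)$, the metric $ds^2+g_{t(s)}$ has scalar curvature
\[
  t'^2\scal_g+(1-t'^2)\scal_{g_t}-2Ht'' .
\]
This is positive if $0\le t'\le1$ and $t''\le\kappa/(4Ct)$. Since $\int_0dt/t$ diverges, we can let $t'$ pass from
$0$ to $1$ under these constraints, while $t$ stays arbitrarily small. Finally, for small $t$ the rescaled metric
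$g_t$ is $C^2$-close to a standard metric, and the linear path between them is an invariant psc isotopy.
\end{proof}

In our examples $Q$ is spin, and the $\CP^3$-bundles are projectivizations of $K$-vector bundles. The equivariant
classes $w_1$ and $w_2$ of $Q$ then come from $BK$. For our groups $K$ they are those of a virtual representation
$\xi$ of dimension $\dim Q$. A class in $\Omega_*(BK^\xi)$ gives a spin bundle with fibre $Q$. Taking its boundary
defines, by the Pontrjagin--Thom construction, a module map
\[
  \rho:\MSpin\wedge BK^\xi\to\MSpin\wedge(Y_H\vee Y_C).
\]
By Lemma \ref{sphere} we have $\pos\circ\rho=0$. The dual of the linear part of $\rho$ is the sum of the
equivariant integrations over the $F_i$. We use four examples, in which $T^k$ acts by diagonal matrices.

\begin{itemize}
\item[(R1)] $\Gamma=Sp(2)$, $V=\operatorname{Hom}_\HH(\HH^2,\HH^4)$, $K=Sp(1)^4/\pm1$. The maps of rank one give the
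only stratum, $\HP^3$. Its link is $\HP^2$.
\item[(R2)] $\Gamma=SU(3)$, $V=\C^3\otimes\C^4$, $K=T^4\rtimes\Z/2$, with $\Z/2$ acting by conjugation. The tensors of
rank one give the only stratum, $\CP^3$. Its link is $S(\C^2\otimes\C^3)/SU(2)=\HP^2$.
\item[(R3)] $\Gamma=U(2)$, $V=(\C^2\otimes\C^3)\oplus(\det\otimes\,\C^2)$, $K=T^3\times T^2\times S^1$, the last factor
acting trivially. The second summand gives a stratum $\CP^1$ with link $\HP^2$. The tensors of rank one in the first
summand give a stratum $\CP^2$ with link $\CP^3$.
\item[(R4)] $\Gamma=\{(x,y,z)\in T^3\mid xyz=1\}$, $V=\C^2_x\oplus\C^2_y\oplus\C^2_z$, and $K=T^2$ rotates one coordinate
in each of $\C^2_y$ and $\C^2_z$. Each summand gives a stratum $\CP^1$ with link $\CP^3$.
\end{itemize}
In each case $V$ and the adjoint representation have the same $w_2$ on $B\Gamma$, so $Q$ is spin.

Further, an $(\HP^2\times\HP^2)$-bundle is an $\HP^2$-bundle in two ways, and the two standard metrics are isotopic.
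The difference defines a module map $\MSpin\wedge Y_H\wedge Y_H\to\MSpin\wedge Y_H$. Together with (R1) and (R2) we
obtain a module map
\[
  \rho:\MSpin\wedge Y_1\to\MSpin\wedge Y_H ,
\]
where $Y_1$ is a wedge of three Thom spectra. We have $\pos\circ\rho=0$, and $\Psi\circ\rho$ induces the zero
transformation of homology theories. Let $Y_1'\to Y_1$ be obtained by restricting all three structure groups to
maximal tori.

\subsection*{The linear parts}
We have
\[
  H^*(B(Sp(1)^3/\pm1))=\F[w_2,w_3,u_1,u_2,u_3]/(u_1+u_2+u_3).
\]
Here $1+w_2+w_3+u_k$ is the Stiefel--Whitney class of $\operatorname{Hom}_\HH(\HH_i,\HH_j)$ for
$\{i,j,k\}=\{1,2,3\}$, and we also write $u_k=u_{ij}$. The description for $Sp(1)^4/\pm1$ is analogous. By
Leray--Hirsch, $H^*(BG)$ is the ring of symmetric elements (cf.\ \cite{St}):
\[
  H^*(BG)=\F[w_2,w_3,t_8,t_{12}],\qquad t_8=u_1u_2+u_2u_3+u_3u_1,\quad t_{12}=u_1u_2u_3 .
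\]
Let $T=T^3/\pm1$ be the maximal torus of $G$, and extend it by the scalar quaternion $j$. If $n_i$ are the
coordinates of $T^3$, then the characters $y_k=n_i+n_j$ form a basis for $T$. Each character extends to a real
$2$-dimensional representation of $T\rtimes\Z/2$, and we use the same letter for its class $w_2$. Then
$H^*(B(T\rtimes\Z/2))=\F[\zeta,y_1,y_2,y_3]$ with $|\zeta|=1$. The weights of $\operatorname{Hom}_\HH(\HH_i,\HH_j)$
are $y_k$ and $y_i-y_j$. So, with $\beta=y_1+y_2+y_3$,
\[
  w_2=\zeta^2+\beta,\qquad w_3=\zeta\beta,\qquad u_k=y_k(y_i+y_j).
\]
Restriction to $T$ sets $\zeta=0$.

Let $\phi\in H^*(BG)$ be annihilated by the dual of the linear part of $\rho$, and put $\Theta=t_{12}\phi$. We
evaluate the two integrals by localization at the four coordinate points.

For (R1) we get $\sum_i\phi(\hat\imath)/\prod_{j\ne i}u_{ij}=0$, where $\hat\imath$ means that the $i$-th coordinate
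is omitted. Equivalently $\sum_i\Theta(\hat\imath)=0$. As a function of $(u_{12},u_{23})$, the polynomial $\Theta$
is thus a symmetric $2$-cocycle:
\[
  \Theta(Y,Z)+\Theta(X+Y,Z)+\Theta(X,Y+Z)+\Theta(X,Y)=0 .
\]
By Lazard's lemma \cite{La}, it is a combination of $1$, the monomials $(XY)^{2^s}$ and the polynomials
$p_l=u_1^l+u_2^l+u_3^l$. Since $\Theta(X,X)=0$,
\begin{equation}\label{E1}
  \Theta=\sum_l\lambda_l(w_2,w_3)\,p_l,\qquad l\ge3\text{ not a power of }2 .
\end{equation}

For (R2), an element of $T^4$ acts on the link at the $i$-th point with weights $n_j+n_i/2$, $j\ne i$. The
characters $y$ there are the three elements $\bar y_j=n_1+\dots+n_4-n_j$ with $j\ne i$. The four classes $\bar y_j$ are
independent modulo $2$, and the Euler class at the $i$-th point is $\prod_{j\neq i}(\bar y_i+\bar y_j)$. So
$\Phi=\phi\cdot\prod_{i<j}(y_i+y_j)$ satisfies $\sum_i\Phi(\hat\imath)=0$. Setting $\bar y_4=0$ shows that no monomial of
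$\Phi$ is divisible by $y_1y_2y_3$. As $\Theta=y_1y_2y_3\Phi$,
\begin{equation}\label{E2}
  \text{no monomial of $\Theta$ is divisible by $(y_1y_2y_3)^2$.}
\end{equation}
If we use $Y_1'$ instead of $Y_1$, we obtain \eqref{E1} and \eqref{E2} with $\zeta=0$.

\begin{lem}\label{binomial}
Let $\Theta=\sum\lambda_l\beta^{N-2l}p_l\ne0$, with $\lambda_l\in\F$ and $l$ as in \eqref{E1}, satisfy \eqref{E2}. Then
$\Theta$ is determined by $N$, and the smallest $l$ which occurs is odd. For the term $\beta^ep_l$ with the largest $l$,
either $e=0$ and $l-1$ is a power of $2$, or $e$ is a power of $2$ dividing $l-1$.
\end{lem}

\begin{proof}
Put $g(X,Y)=\sum\lambda_l(X+Y)^{N-2l}(XY)^l=\sum\gamma_aX^{N-a}Y^a$, so that $\gamma_a=\gamma_{N-a}$. Then $\Theta$ is the
cyclic sum of the $g(y_i+y_j,y_k)$, and \eqref{E2} says that
\begin{equation}\label{E3}
 \binom{a+b}{a}\gamma_c+\binom{b+c}{b}\gamma_a+\binom{a+c}{a}\gamma_b=0\qquad(a+b+c=N,\quad a,b,c\ge2).
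\end{equation}
The smallest $l$ which occurs is also the smallest index $\mu$ with $\gamma_\mu\ne0$, and $N\ge2\mu$. The triples
$(a,\mu-a,N-\mu)$ show that $\binom\mu a$ is even for $2\le a\le\mu-2$. As $\mu$ is not a power of $2$, we get
$\mu=2^k+1$ with $k\ge1$.

Suppose that $N>2\mu$, and let $b=2^i$ with $1\le i\le k$. The triple $(b,\mu,N-b-\mu)$ gives
$\binom{N-\mu}{b}=\binom{b+\mu}{b}\gamma_{b+\mu}$. The right hand side is zero. For $i=k$ this is because the binomial
coefficient is even. For $i<k$ the triple $(2^k,2^i+1,N-b-\mu)$ gives $\gamma_{b+\mu}=0$. Hence
$N-\mu\equiv0,1\bmod2^{k+1}$.

With $J=N-2$ we have shown that either $J=2^{k+1}$, or $J>2^{k+1}$ and $J\equiv2^k-1,2^k\bmod2^{k+1}$. So $J$ determines $k$.
Any two non-zero solutions thus have the same smallest $l$, and considering their difference we see that they are equal.

If $J=2^{k+1}$, the solution is given by $g=(XY)^{\mu}$. Otherwise neither $J$ nor $J+1$ is a power of $2$. Let $e$ be the
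largest power of $2$ dividing $J$. The polynomial $XY(X^J+Y^J)$ satisfies \eqref{E3}. Its term with the highest power of $XY$
is $(X+Y)^e(XY)^l$, where $l-1=(J-e)/2$, and $l$ is not a power of $2$. Since $p_{2^s}=0$, this polynomial gives the solution.
\end{proof}

Let $\cE$ be the exterior algebra on the Milnor operations $Q_0$ and $Q_1$. We have $Q_0w_2=w_3$, $Q_0u_k=0$, and
$Q_1x=w_3x$ for $x=w_2,w_3,u_k$. The homologies of $H^*(BG)$ with respect to $Q_0$ and $Q_1$ are therefore
\begin{equation}\label{margolis}
  \F[w_2^2,t_8,t_{12}]\qquad\text{and}\qquad\F[w_2^2,t_8,t_{12}^2]\{1,w_2t_{12}\}.
\end{equation}
Both inject into $H^*(BT)$. The inclusion of the submodule
\begin{equation}\label{Emodule}
  \F[w_2^2,t_8,t_{12}^2]\otimes\big(\F\oplus\F\{t_{12},w_2t_{12},w_3t_{12}\}\big)
\end{equation}
is an isomorphism on both homologies. So this submodule has a free complement \cite{Ma}.

\begin{prop}\label{count}
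Consider classes in $H^d(Y_H)=H^{d-8}(BG)$, $d\ge8$.
\begin{itemize}
\item[i.)] The solutions of \eqref{E1} and \eqref{E2} form a space of dimension at most $1$. It is zero if $d=2^s\pm1$.
\item[ii.)] In each of the spaces \eqref{margolis}, the solutions of \eqref{E1} and \eqref{E2} with $\zeta=0$ form a space
of dimension at most $1$. It is zero unless $4\mid d$.
\end{itemize}
\end{prop}

\begin{proof}
For ii.), uniqueness follows from Lemma \ref{binomial}. If $4\nmid d$, then $\phi\in w_2t_{12}\F[w_2^2,t_8,t_{12}^2]$. So only
even $l$ occur in $\Theta$, and $\Theta=0$ by the same lemma.

For i.), let $l$ be maximal with $\lambda=\lambda_l\neq0$, and let $D=\deg\lambda$. Then $d=D+4(l-1)$. It suffices to show that
$d$ determines $l$ and $\lambda$, and that $d\ne2^s\pm1$. Apply Lemma \ref{binomial} to the coefficient of each power of $\zeta$ in
$\Theta$. We find that every exponent $e$ of $\beta$ in $\lambda$ is of the kind described there.

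Substitute $\beta=\tau^2+\zeta\tau$. Then $w_2$ and $w_3$ become the Dickson invariants, so that $\lambda\in\F[\zeta,\tau]$ is
$GL_2(\F)$-invariant. All its exponents of $\tau$ are zero or powers of $2$, and by symmetry so are those of $\zeta$. This leaves
three possibilities.
\begin{itemize}
\item $\lambda=1$. Then $l-1=2^k$ and $d=2^{k+2}$.
\item $\lambda=(\zeta^2+\beta)^{2^i}$. Then $l-1=2^k$ with $i\le k$, and $d=2^{k+2}+2^{i+1}$.
\item $\lambda=\zeta^{2^i}\tau^{2^j}+\zeta^{2^j}\tau^{2^i}$ with $i<j$. Then $e=2^{j-1}$ occurs, so $2^{j+1}$ divides $4(l-1)$. Thus
$d$ has at least three non-zero binary digits, and $D$ consists of the lowest two. Moreover $d\ne2^s-1$, because $l$ is not a power
of $2$.
\end{itemize}
In each case the binary expansion of $d$ determines $l$ and $\lambda$, and $d\neq2^s\pm1$.
\end{proof}

\subsection*{From homology to bordism}
We use the following results of Stolz \cite{St,St2}, which build on Anderson--Brown--Peterson \cite{ABP}.

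\begin{itemize}
\item[(S1)] The map $\Psi$ lifts to the fibre of $\alpha:\MSpin\to ko$, and the lift has a right inverse.
\item[(S2)] There is a commutative $A(1)_*$-comodule algebra $R$ such that
$H_*(\MSpin\wedge Y)=A_*\square_{A(1)_*}C(Y)$, where $C(Y)=R\otimes H_*(Y)$. This is natural for module maps. They induce
$R$-linear maps on $C$, which reduce to the linear parts modulo the augmentation ideal $R^+$.
\item[(S3)] The Poincar\'e series of $R$ is $\prod(1-t^d)^{-1}$, taken over $d\ge8$, $d\ne2^s\pm1$. As an $\cE$-module, $R$ is the
sum of a free module and a trivial module with Poincar\'e series $\prod_{i\ge2}(1-t^{4i})^{-1}$.
\item[(S4)] The map $\Psi$ induces a split surjection $C(Y_H)\to R^+$ of $A(1)_*$-comodules.
\end{itemize}

\begin{prop}\label{exact}
The sequence $W_*(Y_1)\xrightarrow{\rho}W_*(Y_H)\xrightarrow{\Psi}W_*$ is exact.
\end{prop}

\begin{proof}
We first show that $C(Y_1)\to C(Y_H)\to R$ is exact. By Proposition \ref{count} i.) and Nakayama's lemma, the $R$-module
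$C(Y_H)/\im\rho$ is generated by classes $v_d\in H_d(Y_H)$, with at most one for each $d\ge8$, $d\ne2^s\pm1$. By (S4), the
$\Psi(v_d)$ generate the algebra $R$. By (S3), they are then algebraically independent. So all $R$-linear relations between them
are generated by the elements $\Psi(v_d)v_e-\Psi(v_e)v_d$. These come from $Y_H\wedge Y_H$, which proves exactness.

The same argument, with Proposition \ref{count} ii.), shows that
\begin{equation}\label{Qexact}
  H(C(Y_1');Q_i)\to H(C(Y_H);Q_i)\to H(R;Q_i),\qquad i=0,1,
\end{equation}
is exact. Here we use the K\"unneth formula and the fact that $H_*(BT)$ maps onto $H(H_*(BG);Q_i)$, so that the product relations
come from $Y'_1$. By (S3), every class on the left has an $\cE$-invariant representative.

By (S2), the Adams spectral sequence for $W_*(Y)$ has $E_2$-term $\Ext_\cE(\F,C(Y))$, a module over $\F[v_0,v_1]$. It collapses for
the sphere and for $Y_1'$. Indeed, $W\wedge Y$ is then a retract of a wedge of shifts of $\Lambda$, and $\Lambda$ is a wedge of even
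shifts of $ku$ and shifts of $H\F$ \cite{ABP}. For any $Y$, the classes in $Q_0Q_1C(Y)$ are permanent cycles, since they come from
Eilenberg--MacLane summands \cite{Ma}.

Let $Z$ be the kernel of $\Psi$ on $C(Y_H)$. It is a direct summand by (S4). By \eqref{Emodule} and (S3), $C(Y_H)$ is a sum of free
modules and of shifts by multiples of $4$ of the modules $\F$ and
\[
  \F\{x_0,x_2,x_3\},\qquad Q_0x_3=x_2,\quad Q_1x_3=x_0 .
\]
The Ext module of the latter is the ideal $(v_0,v_1)$, generated by $x_0$ and $x_2$ in filtration zero. Hence $C(Y_H)$, and with it
$Z$, has the following two properties. First, its Ext module is generated by the invariant elements. Second, an invariant element
lies in the image of $Q_0Q_1$ if its degree is odd, or if its degree is $0\bmod4$ and it is a $Q_0$-boundary, or if its degree is
$2\bmod4$ and it is a $Q_1$-boundary. The two exactness statements therefore give
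\[
  Z^\cE=\rho\big(C(Y_1')^\cE\big)+\rho\big(Q_0Q_1C(Y_1)\big).
\]
It follows that every element of $\Ext_\cE(\F,Z)$ is the image under $\rho$ of a permanent cycle.

Now let $z\in W_*(Y_H)$ have Adams filtration $s$ and satisfy $\Psi(z)=0$. Since the spectral sequence for $W_*$ collapses, $z$ is
represented in $\Ext_\cE^s(\F,Z)$. So we can raise its filtration by subtracting an element of $\im\rho$. The groups are finitely
generated and the Adams filtration defines their $2$-adic topology. Hence $z\in\im\rho$.
\end{proof}

\subsection*{Bundles with fibre $\CP^3$}
Call a class in $\Pos_*$ \emph{quaternionic} if it has the form $\pos(z)$ with $z\in\Omega_*(Y_H)$ and $\eta z=0$.

\begin{prop}\label{cp3}
If $z\in\Omega_*(Y_C)$ and $\eta z=0$, then $\pos(z)$ is quaternionic.
\end{prop}

\begin{proof}
Let $\cA\subset\Lambda_*(Y_C)$ be the $\Lambda_*$-submodule of all $y$ such that $\pos r(\omega y)$ is quaternionic for every
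$\omega\in\Lambda_*$. By \eqref{wood}, we must show that $\cA=\Lambda_*(Y_C)$.

The module $\cA$ contains the $Y_C$-components of the images of (R3) and (R4). It also contains all bundles $P(E\oplus E')$ with $E$
and $E'$ of rank $2$ and $\det E\cong\det E'$. Indeed, their structure group preserves the twistor fibration $\CP^3\to S^4$. Shrinking
the twistor lines is a psc isotopy, after which we fill in the $3$-disc bundle. In particular $\cA$ contains the bottom class
$x_0=[\CP^3]$.

We claim that $\cA$ maps onto $H_{6+2e}(Y_C)$ for $e\ge2$. Suppose that a symmetric polynomial $f(t_1,\ldots,t_4)$ of degree $e$
annihilates the image. In (R3) the bundle over $\CP^2$ can be taken to be $N=((\lambda\otimes\lambda^\perp)\oplus\C^2)\otimes\chi$,
where $\chi$ is the standard character of the last factor of $K$. At the $i$-th coordinate point its Chern roots are
$(t_j,t_k,s_1,s_2)$, for five independent variables $t_1,t_2,t_3,s_1,s_2$. The Euler class there is $(t_i+t_j)(t_i+t_k)$. So the cyclic
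sum of the $(t_j+t_k)f(t_j,t_k,s_1,s_2)$ vanishes. Setting $t_3=0$, we see that no monomial of $(t_1+t_2)f$ is divisible by $t_1t_2$. By
symmetry all coefficients of $f$ are equal. So $f$ is zero or the complete symmetric polynomial $h_e$.

Recall that $h_e(N)$ is the fibre integral of $c_1(\mathcal O(1))^{e+3}$. In (R4) we choose the bundles $N$ so that $\mathcal O(\pm1)$ is
associated with the character $y$ on the first boundary component, and with $x$ on the other two. The line bundle of $x$ extends over $Q$,
and on the first component it is pulled back from $\CP^1$. So the integrals of $h_e$ over the second and third strata cancel. Over the first
stratum the roots of $N$ are $(t_1,0,t_2+v,v)$, where $v$ generates $H^2(\CP^1)$. The integral of $h_e$ is $\sum_jj\,t_1^{e-1-j}t_2^j$, which
is non-zero for $e\ge2$. This proves the claim.

Thus $\Lambda_*(Y_C)=\cA+\Lambda_*x_1$, where $x_1$ is a generator of degree $8$ supported on the skeleton $S^6\cup e^8$ of $Y_C$. Let
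$v_1=[\CP^1]\in\Lambda_2$. We show next that $v_1x_1\in\cA$. Over $\CP^2$ take bundles $E$ and $E'$ with $(c_1,c_2)=(1,-1)$ and $(1,0)$. Then
$N=E\oplus E'$ has $(c_1,c_2)=(2,0)$, and it defines a class $y\in\cA$ whose fundamental class vanishes modulo $2$. Write
$y=2y'+kv_1x_1+\omega x_0$. The $\text{spin}^c$ index of the base, twisted by $\det N-1$, equals $5$ on $y$ and $0$ on $\omega x_0$. So $k$ is
odd. Modulo $\cA$ the class $y'$ is a multiple of $v_1x_1$, and hence $v_1x_1\in\cA$.

Finally, $\pos r(\omega x_1)$ is quaternionic in each of the following cases.
\begin{itemize}
\item[i.)] $\omega\in v_1\Lambda_*$. This has just been shown.
\item[ii.)] $\omega\in\Psi(\Lambda_*(Y_H))$. Then $r(\omega x_1)$ is represented by an $(\HP^2\times\CP^3)$-bundle whose class lies in the
image of $r$. We regard it as an $\HP^2$-bundle.
\item[iii.)] $r(\omega)=0$. Then $r(\omega x_1)$ comes from the bottom cell, so it is a multiple of $\CP^3$.
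\end{itemize}
Every $\omega$ is a sum of such elements. Indeed, $r(v_1^k)$ is an anticanonical divisor in $(\CP^1)^k$. Its index generates the kernel of
$\eta$ on $ko_{2k-2}$, as one reads off from its Hodge numbers $h^{0,*}$. So modulo i.) we may assume that $\alpha(r\omega)=0$. Since
$\eta\,r(\omega)=0$, property (S1) and \eqref{wood} give $r(\omega)=r(\omega')$ with $\omega'$ as in ii.).
\end{proof}

The following is Theorem C.

\begin{thm}\label{syzygy}
Let $z\in\Omega_n(Y_H\vee Y_C)$ with $\eta z=0$. If the total space is a spin boundary, then $\pos(z)=0$ at the prime $2$.
\end{thm}

\begin{proof}
By Proposition \ref{cp3} we may assume that $z\in\Omega_n(Y_H)$. Write $z=r(z')$. As $r\Psi(z')=0$, we have $\Psi(z')=c(x)$ for some
$x\in\Omega_{n+2}$. By (S1) we get $c(\alpha(x))=0$, so $\alpha(x)$ is divisible by $\eta$. Since $\alpha$ is onto, we can change $x$ by a
multiple of $\eta$ so that $\alpha(x)=0$. Then $x=\Psi(\tilde x)$ by (S1). Proposition \ref{exact} gives $z'-c(\tilde x)=\rho(y)$ for some $y$.
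Hence $z=\rho(r(y))$ and $\pos(z)=0$.
\end{proof}

\section{Spin $S^1$-manifolds}\label{s:main}

We return to integral coefficients.

\begin{thm}\label{generation}
Let $M^{n+1}$, $n\ge5$, be a closed spin $S^1$-manifold satisfying condition $\C_2$. Then there is a closed spin manifold $\Sigma^n$ with
$[M]-[S^1\times\Sigma]\in\Omega^+_{n+1}$.
\end{thm}

\begin{proof}
Let $x$ be the class of $M$ in $\Omega^{S^1}_{n+1}/(\Omega^+_{n+1}+S^1\times\Omega_n)$. We show that $x$ is annihilated both by a power of $2$
and by an odd number.

For suitable $j$ and $\Sigma$, the invariant $\hat A_{S^1}$ vanishes on $2^j[M]-[S^1\times\Sigma]$. This class has a representative whose union of
free orbits is simply connected. To find it, take the fibre connected sum with the boundary $S^3\times S^{n-2}$, carrying the Hopf action, and
perform free surgeries. By Wiemeler's theorem, a power of $2$ annihilates $x$.

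An odd multiple of $x$ is represented by a semifree manifold $M'$ as in Theorem \ref{reduction}. After free surgeries we may assume that the
manifold $Q=M'_0/S^1$ is connected and simply connected. Its boundary consists of the projective bundles $P(N)$ of the fixed components, and we
give it the standard metric. The $\CP^1$-bundles bound $3$-disc bundles with psc metrics. The bundles with fibres of dimension greater than $6$ are
null-bordant as bundles. The $\CP^3$-bundles therefore form a spin boundary, and Theorem \ref{syzygy} applies to them. So, after passing to a
further odd multiple, $\partial Q$ bounds a spin manifold $Q'$ with a psc metric.

Change $M'$ by a fibre connected sum with $S^1\times\Sigma$, for a suitable simply connected $\Sigma$, so that $Q\cup-Q'$ becomes a spin boundary.
Then $Q$ is simply connected, has dimension $n\ge5$, and is spin bordant to $Q'$ relative to the boundary. By the Gromov--Lawson surgery argument
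\cite{GL,St3}, the standard metric on $\partial Q$ extends to a psc metric on $Q$.

Lift this metric to a connection metric on $M_0'$ with short orbits, using near the boundary the connection of $S(N)\to P(N)$. The resulting metric on
$S(N)$ arises from a standard one by shortening the orbits, which is an invariant psc isotopy. So it extends over the disc bundles $D(N)$, whose fibres
have dimension at least $4$. Thus $M'$ has an invariant psc metric, and an odd number annihilates $x$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The condition is necessary by Proposition \ref{index}. Conversely, choose $\Sigma$ as in Theorem \ref{generation}. By Proposition \ref{index} we have
$\alpha(\Sigma)=\alpha(M/S^1)$. If this vanishes, then $\Sigma$ is spin bordant to a psc manifold by Stolz' theorem \cite{St}. So
$[M]\in\Omega^+_{n+1}$, and Theorem \ref{bordism} provides the metric.
\end{proof}

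\begin{proof}[Proof of Corollary B]
We have $\KO_n=0$ for $n\equiv3,5,6,7\bmod8$, which gives the first statement. Forgetting the action in Theorem \ref{generation} gives
\[
  \alpha(M)=\eta\cdot\alpha(M/S^1).
\]
For $n\equiv1\bmod8$, multiplication by $\eta$ is injective on $\KO_n$. If $M$ has a psc metric, then $\alpha(M)=0$ and hence $\alpha(M/S^1)=0$.
\end{proof}

Corollary B does not extend to the remaining dimensions. For $n\equiv0,2,4\bmod8$ and $n\ge5$, take a simply connected spin manifold $\Sigma^n$ with
$\alpha(\Sigma)\ne0$ and $\eta\,\alpha(\Sigma)=0$. The fibre connected sum of $S^1\times\Sigma$ and $S^3\times S^{n-2}$ has a psc metric by Stolz' theorem,
but it has no invariant one.

We do not know whether condition $\C_2$ can be dropped from Theorem A. Without it the orbit space may contain cones over bundles of real projective spaces
$\mathbb{R}P^{4k-1}$ with full orthogonal structure group, and one would need an analogue of Proposition \ref{cp3} for these.

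\end{document}
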